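# UNIFORM CONTROL OF GENERALIZED ERROR RATES IN MULTIPLE TESTING

Claude

*Autonomous unpublished manuscript*

Suppose that $s$ hypotheses about means are tested from $n$ observations. Romano and Wolf [*Ann. Statist.* **35** (2007) 1378–1408] proved that their bootstrap step-down methods asymptotically control the $k$-FWER and the false discovery proportion (FDP) when $s$, $k$ and the distribution are fixed. We let all three vary, under arbitrary dependence. Put $L=\log(sn)$. Adding a margin of larger order than $(L^3/n)^{1/4}$ to the critical values gives control of the $k$-FWER uniformly over all $k\le s$, and this order is optimal under our moment assumption. Without a margin, control extends to $k$ of order $\sqrt n$, up to logarithmic factors, and no further; earlier bounds require $k=o(n^{1/8})$. For the FDP, the uniform statement is false: the Romano–Wolf method can exceed its target with probability arbitrarily close to one, even for nonnegatively correlated normal statistics. We give a modification that is uniformly valid. In the normal model it costs $(1+o(1))\sqrt{\log\log s}$ in signal strength relative to the best fixed $k$, and no valid procedure has a smaller worst-case cost.

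*Key words and phrases.* Anti-concentration, bootstrap, false discovery proportion, generalized familywise error rate, high dimension, order statistics, step-down procedure.

## 1. Introduction

The aim of this paper is to determine how far resampling can control generalized error rates when the number of hypotheses is large and nothing is known about their dependence.

The $k$-FWER of a multiple test is the probability that it rejects at least $k$ true hypotheses. Its FDP is the fraction of its rejections that are false, taken to be 0 if there are none. Given $\alpha,\gamma\in(0,1)$, one asks that $k\text{-FWER}\le\alpha$ or that $P\{\mathrm{FDP}>\gamma\}\le\alpha$.

Romano and Wolf [21] meet the first requirement with a step-down method whose critical values are bootstrap quantiles of the $k$th largest statistic. For the second they apply this method with $k=1,2,\ldots$ until a stopping rule is met, as in the related proposal of [17]. Their Theorems 3.1 and 4.1 establish control as $n\to\infty$ with everything else fixed. In that limit every false hypothesis is rejected, even with $k=1$. Generalized error rates are useful in a different situation, where $s$ is large, signals are weak and $k$ may be a fixed fraction of $s$.

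For growing $s$, step-down control was proved for $k=1$ in [6] and for small $k$ in [5]. The best explicit dependence on $k$ that we know is due to [13], whose bootstrap approximation requires $k^8L^5=o(n)$. For the FDP, the sequential method is valid in finite samples when the null and nonnull statistics are independent; see [10]. The same paper shows that it can fail otherwise, by a numerical example with a small excess over $\alpha$.

Section 2 gives a bootstrap approximation for the $k$th largest coordinate whose error does not depend on $k$. Section 3 uses it to control the $k$-FWER for every $k$, and gives matching counterexamples. Section 4 shows that the sequential FDP method can fail completely, repairs it, and finds the exact first-order cost of choosing $k$ from the data. Related work is discussed in Section 5, and Section 6 concludes. The proofs are in the Appendix.

## 2. Basic results for the $k$-max statistic

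Let $X_1,\ldots,X_n$ be i.i.d. from a distribution $P$ on $\mathbb R^s$ with mean $\theta$. We test $H_i:\theta_i\le0$ using $T_i=\sqrt n\,\bar X_i$. Let $I=\{i:\theta_i\le 0\}$ and $[s]=\{1,\ldots,s\}$.

For $x\in\mathbb R^s$ and $K\subset[s]$, let $x_{(k,K)}$ be the $k$th largest of the $x_i$ with $i\in K$, or $-\infty$ if $|K|<k$. Write $x_{(k)}$ when $K=[s]$. Put
$$S=\sqrt n(\bar X-\theta),\qquad S^*=\sqrt n(\bar X^*-\bar X),$$
where $\bar X^*$ is the mean of $n$ draws from the empirical distribution. With $P^*$ denoting probability given the data, the bootstrap critical value of [21] is
$$\hat b_K(1-\alpha,k)=\inf\{t:P^*\{S^*_{(k,K)}>t\}\le\alpha\}.$$
We write $\bar\Phi=1-\Phi$ for the standard normal tail and $z_\alpha=\bar\Phi^{-1}(\alpha)$. The letter $C$ denotes absolute constants whose values may change.

### 2.1. The step-down method

Let critical values $c_K(k)$ be given.

**Algorithm 2.1** (*Step-down method for the $k$-FWER* [21]).

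1. Let $R=\{i:T_i>c_{[s]}(k)\}$. If $|R|<k$, stop.
2. Add to $R$ every $i$ with $T_i>\max\{c_{R^c\cup I'}(k):I'\subset R,\ |I'|=k-1\}$. Repeat until $R$ no longer changes.

Let $R_k$ be the final set of rejections, $N_k=|R_k|$ and $F_k=|R_k\cap I|$. Step 1 alone is the *single-step* method. All our critical values are nondecreasing functions of a quantile of the $k$-max of one random vector. They therefore satisfy
$$c_K(k)\le c_{K'}(k)\quad(K\subset K'),\qquad c_{K\cup\{i\}}(k+1)\le c_K(k).\tag{1}$$
The following deterministic facts are implicit in [21].

**Lemma 2.1.** *Assume (1).*

(i) *If $F_k\ge k$, then $T_{(k,I)}>c_I(k)$.*

(ii) *If $F_k<k$, then $T_i>c_I(k)$ for all $i\in R_k$.*

(iii) *$R_k\subset R_{k+1}$.*

### 2.2. A bootstrap approximation for every $k$

For $B>0$, put
$$L=\log(sn),\qquad D=B(n/L)^{1/4},\qquad \kappa_n=B(L^3/n)^{1/4}.$$

**Assumption M.** We have $n\ge3$, $L\le n$ and, for some $\tau\le1/2$,
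$$\max_iE(X_{1,i}-\theta_i)^4\le B^4,\qquad nP\{\|X_1-\theta\|_\infty>D\}\le\tau .$$

The covariance matrix may be singular and is otherwise unrestricted. The assumption holds with $B$ fixed and $\tau\to0$ in each of the following cases:

- the coordinates are uniformly sub-Gaussian and $L^3\le n$;
- they are uniformly subexponential and $L^5\le n$;
- $E\|X_1-\theta\|_\infty^q$ is bounded for some $q>4$ and $L=o(n^{1-4/q})$.

Let $P_0$ denote probability conditional on $\max_j\|X_j-\theta\|_\infty\le D$. Then $P(E)\le P_0(E)+\tau$ for every event $E$. Define
$$G_{K,k}(t)=P_0\{S_{(k,K)}>t\},\qquad \hat G_{K,k}(t)=P^*\{S^*_{(k,K)}>t\}.$$

**Theorem 2.1.** *Under Assumption M, there is an event $\Omega_n$ with $P_0(\Omega_n)\ge1-1/n$ on which the following holds. If*
$$\eta\ge C\kappa_n,\qquad e^{-2L}\le\delta\le\tfrac12,\qquad \varepsilon_n:=(\kappa_n/\eta)^2\log(1/\delta)\le1,\tag{2}$$
*then, for all $K$, $k$ and $t$,*
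$$G_{K,k}(t+\eta)\le(1+C\varepsilon_n)\,\hat G_{K,k}(t)+C\delta .\tag{3}$$
*The same is true with $G$ and $\hat G$ interchanged.*

The main error in (3) is multiplicative. This matters in Section 4, where small levels are used.

## 3. Uniform results on $k$-FWER control

### 3.1. Critical values with a margin

For $\eta>0$, put $r_n=(\kappa_n/\eta)^2+1/n$.

**Theorem 3.1.** *Suppose Assumption M holds. Apply Algorithm 2.1 with*
$$c_K(k)=\hat b_K(1-\alpha,k)+\eta.\tag{4}$$

(i) *For every $k\le s$,*
$$k\text{-FWER}_P\le\alpha+\tau+Cr_n\log(e+1/r_n).$$

(ii) *If $\alpha\ge1/n$, then with probability at least $1-\tau-1/n$ every $H_i$ with $\sqrt n\,\theta_i>CB\sqrt L+\eta$ is rejected.*

Thus, if $\tau\to0$ and $\eta/\kappa_n\to\infty$, then
$$\limsup_n\ \sup_P\ \max_{k\le s}\ k\text{-FWER}_P\le\alpha,\tag{5}$$
where $P$ ranges over the distributions satisfying Assumption M. For fixed $B$, the margin can tend to zero whenever $\log^3s=o(n)$. The margin costs little: by the reverse of (3), the values (4) are, with probability tending to one, at most $2\eta$ above the true $1-\alpha+o(1)$ quantiles of $S_{(k,K)}$.

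**Remark 3.1** (*Other statistics*). For $k\le|K|$, the $k$th largest of the $|x_i|$, $i\in K$, is the $k$th largest of the numbers $\pm x_i$. Two-sided tests are therefore covered by applying Theorem 2.1 to $(X,-X)$. Also, the $k$-max is 1-Lipschitz for $\|\cdot\|_\infty$. Asymptotic control thus persists for estimators whose normalized errors, and their bootstrap versions, are within $o_P(\eta)$ of $S$ and $S^*$ in that norm.

### 3.2. The unmodified method

We next ask when the margin can be omitted.

**Theorem 3.2.** *Let $s$, $k$ and $P$ depend on $n$. Suppose Assumption M holds with $B$ fixed and $\tau\to0$, and that all variances are bounded away from zero. Apply Algorithm 2.1 with $c_K(k)=\hat b_K(1-\alpha,k)$. Then $\limsup_nk\text{-FWER}_P\le\alpha$ under either of the following conditions:*

(a) *$k^4L^5=o(n)$;*

(b) *$k^2L^{11}=o(n)$ and $\limsup_n k/|I|<1/2-\alpha$.*

*The condition on $k/|I|$ can be dropped if $\hat b_K$ is replaced by $\max(\hat b_K,t_0)$ for any fixed $t_0>0$.*

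Part (b) rests on an anti-concentration inequality, Lemma A.3(ii). It shows that, at positive levels, a Gaussian $k$-max cannot concentrate on a scale much smaller than $k^{-1/2}$, up to logarithms. The inequalities of [13, 18] give the scale $k^{-1}$.

### 3.3. Sharpness

**Theorem 3.3.** *In each of the following cases there are distributions with $\theta=0$ for which Algorithm 2.1 with critical values (4) has $k\text{-FWER}\to1$.*

(i) *$k=s\ge n$, $L\le n$ and $0\le\eta\le(L^3/n)^{1/4}/25$. Here Assumption M holds with $B=1$ and $\tau=0$.*

(ii) *$s=Ak$ for a fixed integer $A\ge2$, $L^3\le n$, $k/\sqrt{nL}\to\infty$ and $0\le\eta=o((nL)^{-1/4})$. Here Assumption M holds with $B=3$ and $\tau\to0$, and all variances are at least 1.*

By (i), the order $\kappa_n$ required for (5) is exact, including its logarithmic factor. In particular, $\log^3s=o(n)$ is necessary for (5) to hold with a vanishing margin. By (ii), the power $n^{-1/4}$ is needed even when $k/s$ is small. Taking $\eta=0$ in (ii) shows that the range of $k$ in Theorem 3.2(b) is optimal up to powers of $L$.

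## 4. Uniform results on FDP control

### 4.1. Failure of the sequential method

**Algorithm 4.1** (*Sequential method for the FDP* [21]). Let $\hat k$ be the first $k$ with $N_k<k/\gamma-1$. Reject $R_{\hat k}$.

In the *normal model* one observes $T=\vartheta+Y$, where $Y\sim N(0,\Sigma)$ and $\Sigma$ is a known correlation matrix, and one tests $\vartheta_i\le0$. Let $b_K(1-\alpha,k)$ be the $1-\alpha$ quantile of $Y_{(k,K)}$. With these exact critical values, every $R_k$ controls the $k$-FWER at level $\alpha$.

**Theorem 4.1.** *For all $\alpha,\gamma,\varepsilon\in(0,1)$ there are $s$, a vector $\vartheta\ge0$ and a positive definite correlation matrix $\Sigma$ with nonnegative entries such that the following hold.*

(i) *In the normal model with exact critical values, Algorithm 4.1 has $P\{\mathrm{FDP}>\gamma\}>1-\varepsilon$.*

(ii) *If $X_j\sim N(\vartheta/\sqrt n,\Sigma)$ and the values (4) are used with $\eta=0$ or $\eta\to0$, then $\lim_nP\{\mathrm{FDP}>\gamma\}>1-\varepsilon$.*

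*Both statements also hold if the single-step method replaces Algorithm 2.1.*

Hence Theorem 4.1 of [21] does not hold uniformly in $P$, even for fixed $s$. Since $\alpha$ is arbitrary, no reduction of the nominal level by a factor free of $s$ restores control. In the example, the nonnull statistics share factors with the null statistics, and they drive $\hat k$ to a value at which the $k$-FWER method errs.

### 4.2. A valid modification

The remedy is to limit the number of distinct critical values.

**Algorithm 4.2** (*Method with rounded critical values*). Fix $\eta\ge0$ and a nonrandom set $\mathcal T$ of $J$ real numbers.

1. Let $c_K(k)$ be the smallest $t\in\mathcal T$ with $t\ge\hat b_K(1-\alpha/J,k)+\eta$, or $+\infty$ if there is none.
2. Compute the sets $R_k$ by Algorithm 2.1 or by the single-step method.
3. Reject $R_k$ for the largest $k\le s$ with $k-1\le\gamma N_k$.

The single-step version only requires sorting the coordinates of each bootstrap replicate.

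**Theorem 4.2.** *For Algorithm 4.2, $P\{\mathrm{FDP}>\gamma\}\le P\{F_k\ge k\text{ for some }k\}$.*

(i) *Under Assumption M, if $\eta>0$ and $J\le sn$, the latter probability is at most*
$$\alpha+\tau+Cr_n\log(e+J/r_n).$$

(ii) *If the true quantiles of $S_{(k,K)}$ are used and $\eta=0$, it is at most $\alpha$, whatever the distribution of $S$.*

For fixed $B$ the relevant quantiles are $O(\sqrt L)$, so $J\le L$ points suffice for a grid with vanishing mesh. If $\tau\to0$ and $L^3\log^2L=o(n)$, one then obtains uniform FDP control with a vanishing margin. No condition on signal strength or dependence is needed.

### 4.3. The cost of choosing $k$

For fixed $k$, the following rule controls the FDP: report the single-step rejections if there are at least $(k-1)/\gamma$ of them, and otherwise report nothing. The best $k$ depends on the unknown means. We ask how much stronger the signals must be for one procedure to do as well as all these rules.

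In the normal model, the true discoveries of the single-step method are
$$\mathcal D_k(\vartheta)=\{i:\vartheta_i>0,\ \vartheta_i+Y_i>b_{[s]}(1-\alpha,k)\}.$$
Let $\vartheta^\Delta$ be obtained by adding $\Delta$ to each positive entry of $\vartheta$.

**Theorem 4.3.** *Fix $\alpha,\gamma,\varepsilon\in(0,1)$, and let $s$ be sufficiently large.*

(i) *Let $\Delta=(1+\varepsilon)\sqrt{\log\log s}$. Use Algorithm 4.2 with exact quantiles, $\eta=0$ and $\mathcal T=\{t\in\mathbb Z:|t|\le3\sqrt{\log s}\}$. For all $\Sigma$, $\vartheta$ and $k\le s$, whenever $\gamma|\mathcal D_k(\vartheta)|\ge k-1$, the algorithm applied to $\vartheta^\Delta+Y$ rejects all of $\mathcal D_k(\vartheta)$.*

(ii) *Let $\Delta=(1-\varepsilon)\sqrt{\log\log s}$. There is a $\Sigma$ with the following property. For every procedure with $P\{\mathrm{FDP}>\gamma\}\le\alpha$ at $\vartheta=0$, there are $\vartheta\ge0$ and $k$ such that*
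$$P\{\gamma|\mathcal D_k(\vartheta)|\ge k\}\ge1-\varepsilon,$$
*while the procedure applied to $\vartheta^\Delta+Y$ rejects nothing with probability at least $1-\alpha-\varepsilon$.*

The procedure in (ii) may be randomized and may use $\Sigma$ in any way.

## 5. Comparison with related methods

The approximation in [13] concerns the Gaussian multiplier bootstrap and has error of order $k^2(L^5/n)^{1/4}$. It smooths a maximum over all subsets of size $k$, at a cost that grows with $k$. Second-order expansions for the $k$-max are developed in [22]. For $k=1$, Theorem 3.2(a) gives the range of dimensions in [8]. Sharper rates for maxima are now available under stronger tail conditions [9, 19], and we do not improve on those.

We smooth the $k$-max by solving a logistic counting equation. This is a kernel quantile estimator, and it is used in [1] to compare order statistics of random matrix eigenvectors. What we need from it are derivative bounds free of $k$. Our other approximation tools are adapted from work on maxima: smoothing as in [6], comparison of three moments as in [12], and the Beta multiplier of [16]. Slight inflation of a bootstrap quantile of the maximum is studied in [11]. Lemma A.3(i) is known [13, 18].

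Deriving FDP control from simultaneous $k$-FWER statements is a standard device; see [3, 10, 14]. The new points about Algorithm 4.2 are its bootstrap validity for all $k$ in high dimension and its optimality in the sense of Theorem 4.3. The permutation method of [15] has finite sample control under an invariance condition that must hold conditionally on the nonnull statistics. Theorem 4.2 needs no such condition.

## 6. Concluding remarks

The two theorems of [21] behave differently when uniformity is required. The $k$-FWER theorem extends to every $k$ after a small correction of known optimal order. The FDP theorem does not extend, and matching the best fixed $k$ has an unavoidable, slowly growing cost.

Our constants are not explicit, so the results give the order of the margin rather than a numerical choice. The power $L^{11}$ in Theorem 3.2 is probably not optimal. The counterexamples in Theorem 3.3 use rare large observations, and lighter tails may permit a smaller margin.

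## APPENDIX: PROOFS

**Proof of Lemma 2.1.** While $|R\cap I|\le k-1$, we can choose $I'\supset R\cap I$ in Step 2. The next cutoff is then at least $c_I(k)$, as is the cutoff in Step 1. This gives (i) and (ii).

For (iii), assume $R_{k+1}\ne[s]$. The last cutoff for $k+1$ equals $c_{K'}(k+1)$ for a set $K'$ that meets $R_{k+1}$ in at most $k$ points. We use induction along the run for $k$. Its first set lies in $R_{k+1}$ by (1). If its current set satisfies $R\subset R_{k+1}$ and $|R|\ge k$, then $K'\subset R^c\cup I'\cup\{i\}$ for some $i$ and some $I'\subset R$ of size $k-1$. By (1), its next cutoff is at least $c_{K'}(k+1)$, so its next set also lies in $R_{k+1}$. □

Let $\psi(u)=1/(1+e^{-u})$. For $k\le|K|$ and $\beta>0$, define the smooth function $\mu(x)$ as the unique solution of
$$\sum_{i\in K}\psi(\beta(x_i-\mu))=k-\tfrac12 .$$
Put $u_i=\beta(x_i-\mu)$ and $\pi_i(x)=\psi'(u_i)/\sum_{l\in K}\psi'(u_l)$. Let $\|\nabla^mf\|_1$ denote the sum of the absolute values of all partial derivatives of order $m$.

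**Lemma A.1.** *We have $|\mu(x)-x_{(k,K)}|\le\log(2s)/\beta$. Let $f(x)=\psi(\lambda(\mu(x)-t))$ with $0<\lambda\le\beta$. Then*
$$\|\nabla^mf(x)\|_1\le C\lambda\beta^{m-1}f(x),\qquad 1\le m\le4.$$
*If $\beta\|y\|_\infty\le1$, then $f(x)\le ef(x+y)$ and, for all $h$,*
$$|\nabla^4f(x+y)[h,h,h,h]|\le C\lambda\beta^3f(x)\sum_{i\in K}\pi_i(x)h_i^4 .$$

**Proof.** If $\mu\ge x_{(k,K)}+\log(2s)/\beta$, the defining sum is at most $k-1+s/(2s+1)$. If $\mu\le x_{(k,K)}-\log(2s)/\beta$, it is at least $k-k/(2s+1)$. Both are impossible.

Write $\langle z\rangle=\sum_i\pi_iz_i$ and $a_i=1-2\psi(u_i)\in[-1,1]$, so that $\psi''(u_i)=a_i\psi'(u_i)$. Differentiating in a direction $h$ gives
$$\partial_h\mu=\langle h\rangle,\qquad \partial_ha_i=-\tfrac\beta2(1-a_i^2)(h_i-\langle h\rangle),$$
$$\partial_h\pi_i=\beta\pi_i\{a_i(h_i-\langle h\rangle)-\langle ah\rangle+\langle a\rangle\langle h\rangle\}.$$
By induction, $\partial_{h^1}\cdots\partial_{h^m}\mu$ is $\beta^{m-1}$ times a linear combination, with coefficients depending only on $m$, of products of averages $\langle a^p\prod_{l\in A}h^l\rangle$. Each direction occurs exactly once in each product.

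Viewed as a multilinear form, such a product has coefficients whose absolute values sum to at most 1. When all directions equal $h$, it is at most $\langle|h|^m\rangle$ in absolute value, by Jensen's inequality. Since $|\psi^{(q)}|\le C\psi$ for $q\le4$, the chain rule gives the same representation for $\nabla^mf$, with coefficients bounded by $C\lambda\beta^{m-1}f$.

Finally, $\mu$ is 1-Lipschitz for $\|\cdot\|_\infty$, and $\log\psi$ and $\log\psi'$ are 1-Lipschitz. Passing from $x$ to $x+y$ therefore changes $f$ by a factor of at most $e$, and each $\pi_i$ by a factor of at most $e^4$. □

Under (2), take
$$\beta=8L/\eta,\qquad\lambda=4\log(1/\delta)/\eta\le\beta,\qquad f(x)=\psi(\lambda(\mu(x)-t-\eta/2)).$$
Then $|\mu(x)-x_{(k,K)}|\le\eta/8$, and so
$$(1-\delta)\,1\{x_{(k,K)}>t+7\eta/8\}\le f(x)\le1\{x_{(k,K)}>t+\eta/8\}+\delta.\tag{6}$$

Put $\omega=\sqrt{L/n}=B^2/D^2\le 1$. Call two centered random vectors *matched* if, for a fixed absolute constant $C_0$:

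- their coordinates are bounded by $C_0D$ and have fourth moments at most $C_0B^4$;
- their mixed second moments differ by at most $C_0B^2\omega$;
- their mixed third moments differ by at most $C_0DB^2\omega$.

**Lemma A.2.** *Let $\xi,\zeta$ be matched. Let $V,V'$ be the sums of $n$ independent copies of $\xi/\sqrt n$ and of $\zeta/\sqrt n$. Under (2), $Ef(V)\le(1+C\varepsilon_n)Ef(V')$.*

**Proof.** Replace the summands one at a time, and let $W$ be the sum of the other $n-1$ terms at a given step. We have $C_0\beta D/\sqrt n=8C_0\kappa_n/\eta\le1$. A third-order Taylor expansion at $W$, Lemma A.1 and independence give
$$\Big|Ef\Big(W+\frac\xi{\sqrt n}\Big)-Ef\Big(W+\frac\zeta{\sqrt n}\Big)\Big|\le\frac Cn\Big(\lambda\beta B^2\omega+\frac{\lambda\beta^2DB^2\omega}{\sqrt n}+\frac{\lambda\beta^3B^4}n\Big)Ef(W).$$
The first term in parentheses is $32\varepsilon_n$. Each subsequent term is $8\kappa_n/\eta$ times the preceding one. Also, $Ef(W)\le e\,Ef(W+\zeta/\sqrt n)$. Hence $Ef(V)\le(1+C\varepsilon_n/n)^nEf(V')$, and the result follows since $\varepsilon_n\le1$. □

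**Proof of Theorem 2.1.** Under $P_0$ the observations are i.i.d. with some mean $\theta'$. The part of $P$ that has been removed has probability at most $1/(2n)$. Hölder's inequality therefore gives
$$\sqrt n\,\|\theta'-\theta\|_\infty\le2Bn^{-1/4}\le2\kappa_n.\tag{7}$$
Under $P_0$, the vector $\xi=X_1-\theta'$ satisfies $\|\xi\|_\infty\le2D$ and $E\xi_i^4\le CB^4$.

A product of $m\in\{2,3,4\}$ coordinates of $\xi$ is bounded by $CD^m$ and has second moment at most $CD^{2m-4}B^4$. Apply Bernstein's inequality and a union bound to these products and to the single coordinates, at most $4s^4$ variables in all. We obtain an event $\Omega_n$ with $P_0(\Omega_n)\ge1-1/n$ on which:

- all sample means of the $\xi_i$ are at most $CB\omega$ in absolute value;
- all sample moments of order $m=2,3,4$ are within $C(D^{m-2}B^2\omega+D^m\omega^2)\le CD^{m-2}B^2\omega$ of their expectations.

Centering at the sample mean changes second moments by at most $CB^2\omega^2$ and third moments by at most $CB^3\omega\le CDB^2\omega$. It multiplies fourth moments by at most 16. So on $\Omega_n$, the vector $\xi$ is matched with a draw from the centered empirical distribution.

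By (7), $S$ is within $\eta/8$ of the normalized sum of the $X_j-\theta'$. Lemma A.2 and (6) now give both inequalities. □

**Proof of Theorem 3.1.** For (i), we may assume that $|I|\ge k$ and that $r_n$ is below a small absolute constant, since otherwise the bound is trivial. Take $\delta=r_n$ and $t=\hat b_I(1-\alpha,k)$ in (3). On $\Omega_n$,
$$G_{I,k}(c_I(k))\le\alpha':=\alpha+Cr_n\log(1/r_n).$$
Thus $c_I(k)$ is at least the nonrandom number $q=\inf\{u:G_{I,k}(u)\le\alpha'\}$. Since $T_i\le S_i$ for $i\in I$, Lemma 2.1(i) gives
$$k\text{-FWER}_P\le\tau+1/n+G_{I,k}(q)\le\tau+1/n+\alpha'.$$

For (ii), on $\Omega_n$ we have $\|S\|_\infty\le CB\sqrt L$. Bernstein's inequality also gives $P^*\{\|S^*\|_\infty>CB\sqrt L\}\le1/n$ there. The stated hypotheses are therefore rejected in Step 1. □

**Lemma A.3.** *Let $Y$ be a centered normal vector in $\mathbb R^s$ with variances in $[\sigma^2,1]$, where $\sigma>0$. Let $k\le s$ and $L\ge\log(3s)$, and put $p=P\{|Y_{(k)}-t|<\eta\}$.*

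(i) *$p\le Ck\eta\sqrt L/\sigma$.*

(ii) *If $0<2\eta\le a\le\min(1,t)$, then*
$$p\le C\Big(\frac{a\sqrt L}\sigma+\frac{\eta\sqrt k\,L^{3/2}}{at}+\frac{\sqrt L\,e^{-L/2}}t\Big).$$

**Proof.** Nazarov's inequality [7] states that the maximum of any nonempty subfamily of the $Y_i$ lies in $(u,u']$ with probability at most $(u'-u)(\sqrt{2\log s}+2)/\sigma$.

Retain each index independently with probability $1/(2k)$. Suppose $Y_{(k)}\le u'$ and $Y_{(k')}>u$, where $k'\ge k$. Then the largest retained value lies in $(u,u']$ with conditional probability at least
$$\tfrac12\{1-(1-1/(2k))^{k'-k+1}\}.$$
Taking $k'=k$ proves (i). Taking $k'=2k$ gives, in the setting of (ii),
$$P\{Y_{(k)}\le t+\eta,\ Y_{(2k)}>t-3a\}\le Ca\sqrt L/\sigma.\tag{8}$$

Outside this event, we integrate by parts along a vector field of small effective dimension. Write $Y_i=u_i^\top g$, with $g$ standard normal in $\mathbb R^s$ and $|u_i|\le1$. Put
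$$\beta=4L/a,\qquad w_i=e^{\beta(Y_i-t+a)},\qquad A=\sum_iw_iu_iu_i^\top,\qquad M=(\mathrm{Id}+A)^{-1}A.$$
The vector $v=Mg$ minimizes $|v|^2+\sum_iw_i(Y_i-u_i^\top v)^2$. Let $Q$ be the minimum and $d_i=Y_i-u_i^\top v$. Differentiating the identity $v=\sum_iw_id_iu_i$ with respect to $g$ gives
$$\nabla v=M+\beta(\mathrm{Id}+A)^{-1}\sum_iw_id_iu_iu_i^\top .$$
The matrix with columns $(\mathrm{Id}+A)^{-1}\sqrt{w_i}\,u_i$ has operator norm at most 1, because its product with its transpose is $A(\mathrm{Id}+A)^{-2}$. The matrix with rows $\sqrt{w_i}\,d_iu_i^\top$ has Hilbert–Schmidt norm at most $\sqrt Q$. Since $0\preceq M\preceq\mathrm{Id}$, it follows that
$$\|\nabla v\|_{HS}\le\sqrt{\operatorname{tr}M}+\beta\sqrt Q.\tag{9}$$

Let $\chi$ be $(t-2a-Y_{(2k)})/a$, truncated to $[0,1]$. It is a $1/a$-Lipschitz function of $g$. Where $\chi>0$, fewer than $2k$ indices have $Y_i>t-2a$, and all others have $w_i\le s^{-4}$. Let $\Pi$ be the projection onto the span of the former $u_i$. Using $M\preceq\mathrm{Id}$ and $M\preceq A$, and comparing $v$ with $\Pi g$, we get
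$$\operatorname{tr}M\le\operatorname{tr}\Pi+\operatorname{tr}\{(\mathrm{Id}-\Pi)A\}\le2k,\qquad Q\le\bar Q:=\max_{\Pi'}|\Pi'g|^2+|g|^2/s.$$
Here $\Pi'$ ranges over the at most $(s+1)^{2k}$ projections onto spans of fewer than $2k$ of the $u_i$. Each satisfies $Ee^{|\Pi'g|^2/4}\le2^k$, so $E\bar Q\le CkL$.

By (9), the locally Lipschitz field $V=\chi v$ satisfies
$$E|V|^2+E\|\nabla V\|_{HS}^2\le C\beta^2kL.$$
For bounded Lipschitz $h$, Gaussian integration by parts and the bound on the divergence in [20, Proposition 1.3.1] give
$$|E\,\nabla h^\top V|\le\|h\|_\infty\big(E|V|^2+E\|\nabla V\|_{HS}^2\big)^{1/2}.$$
Take $h$ to be $Y_{(k)}-t$, truncated to $[-\eta,\eta]$. Almost surely, $\nabla h=u_i\,1\{|Y_{(k)}-t|<\eta\}$ for an index with $Y_i=Y_{(k)}$. When this indicator is 1 and $\chi>0$, we have $w_i\ge e^{2L}$, and hence
$$u_i^\top v=Y_i-d_i\ge t/2-e^{-L}\bar Q^{1/2}.$$
Therefore
$$\tfrac t2\,P\{|Y_{(k)}-t|<\eta,\ \chi=1\}\le C(\eta\beta+e^{-L})\sqrt{kL}.$$
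The case $\chi<1$ is covered by (8). Since $k\le e^L$, part (ii) follows. □

**Proof of Theorem 3.2.** Assume $|I|\ge k$. Choose $\eta$ with $\eta/\kappa_n\to\infty$ so slowly that $k\eta\sqrt L\to0$ in case (a), or $\eta\sqrt k\,L^2\to0$ in case (b). With $\delta=\max(\kappa_n/\eta,1/n)$, both $\delta$ and $\varepsilon_n$ tend to zero.

Work under $P_0$, with $\xi_j=X_j-\theta'$. Let $Y$ be centered normal with the covariance matrix $\Sigma'$ of $\xi_1$, independent of everything else. By Hölder's inequality, conditioning changes the variances by $o(1)$. Those of $Y$ are therefore bounded above and away from zero.

Let $e_j=4U_j-1$, with $U_j$ i.i.d. Beta$(1/2,3/2)$ and independent of the data. The first three moments of $e_j$ are $0,1,1$, so $\xi_1$ and $e_1\xi_1$ are matched. Integration by parts gives $Ee_jh(e_j)=Ew_jh'(e_j)$, where $w_j=8U_j(1-U_j)\in[0,2]$ has mean 1. Put
$$V'=n^{-1/2}\sum_je_j\xi_j,\qquad \Gamma=n^{-1}\sum_jw_j\xi_j\xi_j^\top,\qquad Z_u=\sqrt u\,V'+\sqrt{1-u}\,Y.$$
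Then
$$\frac d{du}Ef(Z_u)=\frac12\sum_{i,l}E\,\partial_i\partial_lf(Z_u)(\Gamma_{il}-\Sigma'_{il}).$$
Bernstein's inequality gives $E\max_{i,l}|\Gamma_{il}-\Sigma'_{il}|\le CB^2\omega$. By Lemma A.1, $|Ef(V')-Ef(Y)|\le C\varepsilon_n$.

Combine this with Lemma A.2, (6) and (7). Uniformly in $t$,
$$G_{I,k}(t+\eta)\le P\{Y_{(k,I)}>t\}+o(1),\qquad P\{Y_{(k,I)}>t+\eta\}\le\hat G_{I,k}(t)+o(1),$$
the second inequality holding on $\Omega_n$.

Fix $\alpha'\in(\alpha,1)$, and let $q$ be the $1-\alpha'$ quantile of $Y_{(k,I)}$. For large $n$, the second inequality gives $\hat b_I(1-\alpha,k)\ge q-\eta$ on $\Omega_n$. The first and Lemma 2.1(i) then give
$$k\text{-FWER}_P\le\alpha'+P\{|Y_{(k,I)}-q|<3\eta\}+o(1).$$
In case (a), the middle term tends to zero by Lemma A.3(i), after rescaling.

In case (b), taking the expectation of $\#\{i\in I:Y_i>t_0\}$ shows that
$$P\{Y_{(k,I)}>t_0\}\ge\min_iP\{Y_i>t_0\}-k/|I|.$$
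If $t_0>0$ and $\alpha'-\alpha$ are small, this eventually exceeds $\alpha'$, so $q\ge t_0$. Lemma A.3(ii) with $a=(\eta\sqrt k\,L)^{1/2}$ bounds the middle term by $O((\eta\sqrt k\,L^2)^{1/2})+o(1)$, which tends to zero. Now let $\alpha'\downarrow\alpha$.

For the last assertion of the theorem, use $\max(q,t_0)$ in place of $q$. □

**Proof of Theorem 3.3.** (i) Put $\nu=\lfloor L/24\rfloor$ and $p=\nu/n$. Let $X_{j,i}=D(U_{j,i}-p)$, with the $U_{j,i}$ i.i.d. Bernoulli$(p)$ and $B=1$. Assumption M holds since $pD^4\le1$. Every $T_i$ is at least $-D\nu/\sqrt n$.

With probability tending to one, the resample omits at least $n/3$ of the observations. Condition on such a choice of indices. Each coordinate, independently, has exactly $2\nu$ ones, all of them omitted, with probability at least
$$\binom{\lceil n/3\rceil}{2\nu}p^{2\nu}(1-p)^n\ge(6e)^{-2\nu}\ge e^{-L/4}.$$
Since $s\ge e^{L/2}$, such a coordinate exists with probability tending to one, and it has $S_i^*=-2D\nu/\sqrt n$. By Markov's inequality, $\hat b_{[s]}(1-\alpha,s)\le-2D\nu/\sqrt n$ with probability tending to one. As $D\nu/\sqrt n\sim\kappa_n/24$, Step 1 then rejects all $s$ hypotheses.

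(ii) Choose $\epsilon\to0$ so slowly that
$$\eta+k^{-1/2}+n^{-1/2}=o(\epsilon(nL)^{-1/4}).$$
Put $d=(n/L)^{1/4}$ and $p=\epsilon/n$. Let $X_{j,i}=Z_{j,i}+d(p-U_j)$, where the $Z_{j,i}$ are standard normal, the $U_j$ are Bernoulli$(p)$, and all are independent. Since $d\ge\sqrt L$, Assumption M holds with $B=3$ and $\tau=2/(sn)$.

With probability at least $1-\epsilon$, all $U_j$ vanish. Then $T_i=\sqrt n\,\bar Z_i+\epsilon(nL)^{-1/4}$, and the critical values equal those computed from the $Z_{j,i}$ alone.

The $k$th largest of $Ak$ independent standard normals is $z_{1/A}+O_P(k^{-1/2})$. Given the resampling multiplicities $m_j$, the bootstrap coordinates computed from the $Z_{j,i}$ are i.i.d. centered normal with variance $n^{-1}\sum_j(m_j-1)^2=1+O_P(n^{-1/2})$. By Markov's inequality,
$$\hat b_{[s]}(1-\alpha,k)=z_{1/A}+O_P(k^{-1/2}+n^{-1/2}).$$
Hence $T_{(k)}>\hat b_{[s]}(1-\alpha,k)+\eta$ with probability tending to one. □

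In the normal model, $Y_{(k,K)}$ is a 1-Lipschitz function of a standard normal vector. The Gaussian isoperimetric inequality [4] therefore gives
$$P\{Y_{(k,K)}>b_K(1-\alpha,k)+x\}\le\bar\Phi(z_\alpha+x),\qquad x\ge0.\tag{10}$$

**Proof of Theorem 4.1.** *Construction.* Put $w=z_\alpha+2$. Choose $\delta>0$ small, and then $m$ large, so that
$$\{1-\Phi(w-2\delta)^m\}\,\bar\Phi(w)/\bar\Phi(w-2\delta)>1-\varepsilon/2.\tag{11}$$
Fix an integer $A>(m+3)/(1-\gamma)$. Let $M_j=\ell^{m+1-j}$ for $j\le m$, where the integer $\ell$ will tend to infinity. Define recursively
$$k_j=1+\sum_{i<j}n_iM_i,\qquad h_j=\lfloor k_j/\gamma\rfloor,\qquad n_j=A(h_1+\cdots+h_j).$$
Let all $W_j$ and $Z_{j,l}$ be independent standard normals. For each $j\le m$, the vector $Y$ contains two groups of coordinates:

- *block* $j$, consisting of $n_j$ copies of each $(W_j+Z_{j,l})/\sqrt2$, $l\le M_j$;
- *ladder* $j$, consisting of $h_j$ copies of $W_j$.

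This defines $\Sigma$. Let $I$ be the union of the blocks, and put $c(k)=b_{[s]}(1-\alpha,k)$ and $c_0(k)=b_I(1-\alpha,k)$. Give the blocks mean zero. Give coordinate $h$ of each ladder the mean $c(\lceil\gamma h\rceil)-w$.

Let $U_j$ be the maximum of block $j$ and $a_j=\sqrt{\log M_j}$. As $\ell\to\infty$,
$$U_j=a_j+W_j/\sqrt2+o_P(1),\qquad a_j-a_{j+1}\to\infty,\qquad a_m\to\infty.$$
For $k\le n_m$ we have $Y_{(k)}\ge U_m$. Since $\lceil\gamma h_j\rceil\le k_j\le n_m$, all ladder means are positive for large $\ell$.

*Two bounds on the critical values.* For $k\ge k_j$ we have $Y_{(k)}\le\max(U_j,\ldots,U_m,W_1,\ldots,W_m)$. Since $w-1>z_\alpha$, for large $\ell$
$$c(k)\le a_j+(w-1)/\sqrt2,\qquad k\ge k_j.\tag{12}$$
We claim also that, for large $\ell$,
$$c(\lceil k/A\rceil)\le c_0(k)+2\delta,\qquad k\le n_m.\tag{13}$$

To see this, fix $j$ and let $p_1\le\cdots\le p_M$ be the ordered values of $\bar\Phi(Z_{j,l})$, where $M=M_j$. For large $\Lambda$, binomial tail bounds show that
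$$l/(\Lambda M)\le p_l\le\Lambda l/M\quad\text{for all }l,$$
except with probability at most $\sum_{l\ge1}\{(e/\Lambda)^l+e^{-\Lambda l/8}\}$. This tends to zero as $\Lambda\to\infty$, uniformly in $M$.

Suppose these bounds hold and exactly $l\ge1$ of the variables $Z_{j,\cdot}$ are at least $z$. Then $l\le\Lambda M\bar\Phi(z)$. Once $z$ is large in terms of $A,\Lambda,\delta$, it follows that $Al\le M$ and
$$p_{Al}\le A\Lambda^2\bar\Phi(z)\le\bar\Phi(z-\delta).$$
Apply this in each block with $z=\sqrt2u-W_j$. With probability tending to one,
$$\#\{i\in I:Y_i\ge u-\delta\}\ge A\,\#\{i\in I:Y_i\ge u\}\quad\text{for all }u\ge a_m/2,$$
and also $U_m>a_m/2>\max_jW_j$. On this event, $Y_{(\lceil k/A\rceil)}\le Y_{(k,I)}+\delta$ for all $k\le n_m$. By (10),
$$P\{Y_{(\lceil k/A\rceil)}>c_0(k)+2\delta\}\le\bar\Phi(z_\alpha+\delta)+o(1),$$
uniformly in $k\le n_m$. This proves (13).

*The stopping index.* By (11), for large $\ell$ the following event has probability greater than $1-\varepsilon$: there is a last index $j$ with $W_j>w-2\delta$, and it satisfies $W_j>w$ and $U_j>a_j+(w-1)/\sqrt2$. We show that $F_{\hat k}\ge\hat k$ on this event. Since $N_{\hat k}<\hat k/\gamma$, this implies $\mathrm{FDP}>\gamma$.

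For $k\le k_j$, the first $\lfloor k/\gamma\rfloor$ statistics of ladder $j$ exceed $c(k)$. Hence $\hat k>k_j$. If $\hat k\le n_j$, then (12) shows that all $n_j$ copies of $U_j$ are rejected, so $F_{\hat k}\ge\hat k$.

Suppose finally that $k=\hat k>n_j$ and $F_k<k$. Ladders $1,\ldots,j$ have fewer than $k/A$ coordinates in all. Each later ladder $i$ contributes at most $k/(\gamma A)$ rejections. For $k>n_m$ this follows from its size. For $k\le n_m$, we have $W_i\le w-2\delta$, so by (13) its statistics with $h\ge k/(\gamma A)$ are at most $c_0(k)$. These are not rejected, by Lemma 2.1(ii).

The algorithm did not stop at $k-1$, so Lemma 2.1(iii) gives
$$\frac{k-2}\gamma\le N_{k-1}\le N_k\le k+\frac{(m+1)k}{\gamma A}.$$
Since $k>A$, this yields $1-\gamma\le(m+3)/A$, a contradiction. The same argument applies to the single-step method, which also satisfies Lemma 2.1.

*Perturbation.* The outcome depends only on finitely many comparisons $T_i>c_K(k)$, and ties have probability zero. By (10), the quantiles are unique, and hence continuous under weak convergence. We may therefore replace $\Sigma$ by $(1-x)\Sigma+x\,\mathrm{Id}$ for small $x>0$, which proves (i).

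In (ii), $T\sim N(\vartheta,\Sigma)$ for every $n$. The bootstrap distribution depends only on the $X_j-\theta$ and converges weakly in probability to $N(0,\Sigma)$ [2]. The critical values thus converge in probability to the exact ones, and (ii) follows. □

**Proof of Theorem 4.2.** If $F_k\le k-1$ for every $k$, then Step 3 ensures $\mathrm{FDP}\le\gamma$.

For (i), we may assume that $r_n\log(e+J/r_n)$ is below a small absolute constant. Take $\delta=r_n/J\ge e^{-2L}$ in (3). On $\Omega_n$, for all $k$,
$$G_{I,k}(c_I(k))\le\alpha':=\{\alpha+Cr_n\log(J/r_n)\}/J.$$
For $t\in\mathcal T$, let $k(t)$ be the smallest $k$ with $G_{I,k}(t)\le\alpha'$. This number is nonrandom.

Suppose $\Omega_n$ occurs and $F_k\ge k$. By Lemma 2.1(i), $t=c_I(k)$ is finite and $S_{(k,I)}>t$. Since $k\ge k(t)$, we also have $S_{(k(t),I)}>t$. There are $J$ events of this last form, each of $P_0$-probability at most $\alpha'$. The required probability is thus at most $J\alpha'+\tau+1/n$.

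For (ii), use the same argument with the true tail functions and $\alpha'=\alpha/J$. □

**Proof of Theorem 4.3.** Put $\Lambda=\log\log s$.

(i) Here $J\le6\sqrt{\log s}+1$. For large $s$, a union bound gives $|b_{[s]}(1-\alpha/J,k)|\le2\sqrt{\log s}$ for all $k\le s$. Rounding therefore adds at most 1. By (10),
$$c_{[s]}(k)-b_{[s]}(1-\alpha,k)\le z_{\alpha/J}-z_\alpha+1=(1+o(1))\sqrt\Lambda\le\Delta.$$
So $R_k\supset\mathcal D_k(\vartheta)$, and $k$ qualifies in Step 3. Lemma 2.1(iii) completes the argument.

(ii) Fix $\rho\in(1-\varepsilon,1)$ and put $\sigma=\sqrt{1-\rho^2}$. Let
$$m=\lfloor\sqrt{\log s}/(2\Lambda)\rfloor,\qquad a_j=(m+1-j)\Lambda,\qquad p_j=\bar\Phi(a_j),\qquad M_j=\lceil\Lambda/p_j\rceil.$$
For $j\le m$, block $j$ of $Y$ consists of $n_j$ copies of each $\rho W_j+\sigma Z_{j,l}$, $l\le M_j$, where all $W_j$ and $Z_{j,l}$ are independent standard normals. The multiplicities are defined by
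$$n_1=1,\qquad s_j=\sum_{i\le j}n_iM_i,\qquad n_j=\lceil\Lambda p_{j+1}s_{j-1}\rceil\quad(j\ge2).$$
Since $M_j\le s_{j-1}$, we have $s_j\le4\Lambda^2s_{j-1}p_{j+1}/p_j$. The product telescopes to give
$$s_m\le(4\Lambda^2)^{m+1}p_1^{-2}=s^{1/4+o(1)}.$$
Add copies of a variable in block $m$ to make the dimension exactly $s$.

Fix $j$. The following hold with probability $1-o(1)$, uniformly in $j$:

- $\rho W_i\le\sigma\Lambda$ for all $i$, since $m\le e^{\Lambda/2}$;
- $Z_{i,l}\le a_i+1$ for all $i,l$, since $\sum_iM_i\bar\Phi(a_i+1)\le2\Lambda\sum_ie^{-a_i}\to0$;
- fewer than $n_j$ coordinates of the blocks $i<j$ have $Z_{i,l}>a_{j+1}$, by Markov's inequality.

Together they imply $Y_{(n_j)}\le\sigma a_j+1+\max(W_j,0)$. With $x=z_{\alpha/2}+1$, we obtain for large $s$
$$b_{[s]}(1-\alpha,n_j)\le\sigma a_j+x.$$
Let $\vartheta^{(j)}$ equal $x+\Lambda^{1/4}$ on block $j$ and zero elsewhere. With probability $1-o(1)$, uniformly in $j$, we have $W_j\ge-\Lambda^{1/4}$ and at least $\Lambda/2$ of the $Z_{j,l}$ exceed $a_j$. In that case
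$$\gamma|\mathcal D_{n_j}(\vartheta^{(j)})|\ge\gamma n_j\Lambda/2\ge n_j.$$

Adding $(\vartheta^{(j)})^\Delta$ to $Y$ is the same as shifting $W_j$ by $\nu=(x+\Lambda^{1/4}+\Delta)/\rho$. Put $u=\sqrt{2\log m}\sim\sqrt\Lambda$, so that $u-\nu\to\infty$. For the variables $(W,Z)$, the likelihood ratio of the uniform mixture of these $m$ shifts is
$$m^{-1}\sum_je^{\nu W_j-\nu^2/2}.$$
We use the standard truncated second moment argument. The terms with $W_j>u$ contribute $\bar\Phi(u-\nu)\to0$ to the mean. The remaining part has variance at most
$$m^{-1}e^{\nu u-\nu^2/2}=e^{-(u-\nu)^2/2}\to0.$$
So the likelihood ratio tends to 1 in $L^1$.

At $\vartheta=0$ any rejection gives $\mathrm{FDP}=1$, so the procedure rejects something with probability at most $\alpha$. Under the mixture this probability is at most $\alpha+o(1)$, uniformly over procedures. The same bound therefore holds for some $j$. Take $\vartheta=\vartheta^{(j)}$ and $k=n_j$. □
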